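\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Rn}{\R^n}
\newcommand{\E}{\mathrm E}
\newcommand{\oa}{\otimes_{\A}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\dhn}{\,\mathrm d\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Mnn}{\mathbb M^{n\times n}_{sym}}
\newcommand{\dod}{\partial_D\Omega}
\newcommand{\don}{\partial_N\Omega}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
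\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cohesive fracture energies beyond complex ellipticity]{Cohesive fracture energies with an activation threshold: phase-field approximation beyond complex ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambolle and Crismale approximated, by Ambrosio-Tortorelli-type functionals, fracture energies whose cohesive term sees only a part $\A u$ of the strain, for $\C$-elliptic $\A$. We extend their theorem to all $\R$-elliptic operators, including the planar deviator, and remove their star-shapedness condition on the Dirichlet boundary. No larger class of operators is possible. Without $\C$-ellipticity, the residual stiffness $\eta_\ep$ must not be too small: in dimensions $2$ and $3$ the approximation holds for every Dirichlet boundary if and only if $\ep\log\log(1/\eta_\ep)\to0$. We also show that $G(S)BD\cap BV^\A=(S)BD$ if and only if $\A$ is $\R$-elliptic.
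\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the variational theory of fracture \cite{FM}, a displacement $u\colon\Omega\subset\Rn\to\Rn$ stores elastic energy through its linearised strain $e(u)$ and dissipates energy on its jump set $J_u$. Following Ambrosio and Tortorelli \cite{AT}, one regularises such energies with a phase field $v\colon\Omega\to[0,1]$, which lowers the stiffness in a layer of width $\ep$ around the crack.

The $\Gamma$-limit depends on the stiffness left where $v=0$. For a bulk energy with $p$-growth, a residual stiffness $\eta_\ep\ll\ep^{p-1}$ leads to the Griffith energy, whose surface part is a multiple of $\hn(J_u)$; see \cite{CC19}. A residual stiffness $\ep^{p-1}$ produces in addition a term linear in the opening $[u]$. This was shown for $p=2$ by Focardi and Iurlano \cite{FI}, the upper bound being completed in \cite{Cri}. Chambolle and Crismale \cite{CC} combined the two regimes, assigning them to two different parts of the strain. We first describe their functionals.

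Let $n\ge2$, let $A$ be an endomorphism of the space $\Mnn$ of symmetric matrices, and set
\[
\A u:=A(\E u),\qquad \A[\xi]w:=w\oa\xi:=A(w\odot\xi),
\]
where $\E u$ is the distributional symmetric gradient and $\odot$ the symmetrised tensor product. The operator $\A$ is \emph{$\R$-elliptic} if $\A[\xi]$ is injective for all $\xi\in\Rn\sm\{0\}$. It is \emph{$\C$-elliptic} if its characteristic variety
\[
\mathcal V_\A:=\{\zeta\in\C^n\colon \A[\zeta]\text{ is not injective on }\C^n\}
\]
reduces to $\{0\}$. The deviator $\E_Du=\E u-\frac1n(\operatorname{div}u)\mathrm{Id}$ is always $\R$-elliptic, and it is $\C$-elliptic only for $n\ge3$.

The following assumptions are in force throughout. The set $\Omega$ is open, bounded and Lipschitz. The set $\dod\subset\partial\Omega$ is relatively open, with $\hn(\ol{\dod}\sm\dod)=0$, and $\don:=\partial\Omega\sm\ol{\dod}$. We fix $p,q>1$, $\gamma>0$, $u_0\in W^{1,p}(\Rn;\Rn)$, a decreasing $\psi\in C([0,1])$ vanishing exactly at $1$, and $\eta_\ep>0$ with $\eta_\ep/\ep^{p-1}\to0$. The function $f\colon\Mnn\to[0,\infty)$ is convex, $f(0)=0$, and
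\begin{equation}\label{eq:f}
c(|\xi|^p-1)\le f(\xi)\le C(|\xi|^p+1),\qquad \lim_{s\to\pm\infty}\frac{f(s\xi)}{|s|^p}=\phi(\xi)^p\quad\text{uniformly for }|\xi|=1,
\end{equation}
so that $\phi$ extends to a norm. We put
\begin{gather*}
W(\xi):=f(A\xi)+f(\xi-A\xi),\qquad \sigma(w,\nu):=a+b\,\phi(w\oa\nu),\\
a:=2(q')^{1/q'}(\gamma q)^{1/q}\int_0^1\psi^{1/q'},\qquad b:=p^{1/p}(p')^{1/p'}\psi(0)^{1/p'}.
\end{gather*}
For $u\in W^{1,p}(\Omega;\Rn)$ and $v\in W^{1,q}(\Omega;[0,1])$ with $u=u_0$ and $v=1$ on $\dod$, let
\[
D_\ep(u,v):=\int_\Omega\Big[(v+\ep^{p-1})f(\A u)+(v+\eta_\ep)f(e(u)-\A u)+\frac{\psi(v)}\ep+\gamma\ep^{q-1}|\nabla v|^q\Big]\dx.
\]
For $u\in SBD^p(\Omega)$ and $v=1$, let
\[
D(u,v):=\int_\Omega W(e(u))\dx+\int_{J_u}\sigma([u],\nu_u)\dhn+\int_{\dod\cap\{\tr u\ne\tr u_0\}}\sigma\big(\tr(u-u_0),\nu_{\partial\Omega}\big)\dhn.
\]
Both functionals are $+\infty$ on all other measurable pairs. Unless stated otherwise, $\Gamma$-convergence refers to convergence in measure of $u$ and $v$.

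By \cite[Theorem~1.1]{CC}, $D_\ep$ $\Gamma$-converges to $D$ if $\A$ is $\C$-elliptic and the contractions towards some point that are close to the identity send $\dod$ into $\Omega$.\footnote{We use the numbering of the arXiv version. There $b$ is printed with $\psi(0)^{1/p}$; the proof of the lower bound gives $\psi(0)^{1/p'}$.} In the plane, $\C$-ellipticity forces $A$ to be invertible, and the case of the deviator is left open in \cite[Remarks~2.10 and~3.1]{CC}. The same hypothesis underlies the trace theory of $BV^\A$ \cite{BDG} and its later developments \cite{AS}. More recent phase-field approximations of cohesive energies, such as \cite{CFI,ACF,Col}, concern different functionals. To our knowledge, the limit of $D_\ep$ has not been determined for any $\R$-elliptic operator that is not $\C$-elliptic.

Our result involves an integer $d(\A)\le n$. It is the least $d$ such that $\mathcal V_\A$ is covered by finitely many spaces $Y+iY$, with $Y\subset\Rn$ a linear subspace of dimension $d$. Thus $d(\A)=0$ means that $\A$ is $\C$-elliptic. If $n\le3$, every other $\R$-elliptic operator has $d(\A)=2$ (Remark~\ref{rem:d}).

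\begin{theorem}\label{teo:main}
Let $\A$ be $\R$-elliptic. Assume that $\don=\emptyset$, or that
\begin{equation}\label{H}\tag{H}
\lim_{\ep\to0}\ \ep\,\Big(\log\log\frac1{\eta_\ep}\Big)^{d(\A)-1}=0.
\end{equation}
Then $D_\ep$ $\Gamma$-converges to $D$ as $\ep\to0$.

Suppose in addition that $\dod$ meets the boundary of every connected component of $\Omega$. If $\ep_k\to0$ and $\sup_kD_{\ep_k}(u_k,v_k)<\infty$, then $v_k\to1$ in measure, and a subsequence of $u_k$ converges in $L^r$ on compact subsets of $\Omega\cup\dod$, for all $1\le r<\frac n{n-1}$. The convergence holds in $L^r(\Omega;\Rn)$ if $\don=\emptyset$ or $\A$ is $\C$-elliptic. In particular, quasi-minimisers of $D_\ep$ converge, up to subsequences, to minimisers of $D$.
\end{theorem}

Condition \eqref{H} is automatic when $d(\A)=0$, so Theorem~\ref{teo:main} contains the theorem of \cite{CC}, without its geometric assumption. For every operator, \eqref{H} holds if $\eta_\ep$ is a power of $\ep$, and even if $\eta_\ep=\exp(-\ep^{-N})$. One might expect such a weak condition to be superfluous. It is not.

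\begin{theorem}\label{teo:sharp}
In each of the following cases $D_\ep$ does not $\Gamma$-converge to $D$.
\begin{itemize}
\item[(i)] $\A$ is not $\R$-elliptic.
\item[(ii)] $\A$ is $\R$-elliptic but not $\C$-elliptic, $\limsup_{\ep\to0}\ep\log\log(1/\eta_\ep)>0$, and either $n=2$ and $\don\ne\emptyset$, or the diameter of $\dod$ is small enough in terms of $\Omega$ and $\A$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iii)] For all $d\ge2$ and $n\ge2d$ there is an $\R$-elliptic $\A$ with $d(\A)=d$ such that, whenever the diameter of $\dod$ is small enough, $D_\ep$ $\Gamma$-converges to $D$ only if \eqref{H} holds.
\end{itemize}
\end{theorem}

In the physical dimensions the two theorems give a characterisation.

\begin{corollary}
For $n=2$, $D_\ep$ $\Gamma$-converges to $D$ if and only if $\A$ is $\R$-elliptic and at least one of the following holds:
\[
\A\text{ is $\C$-elliptic},\qquad \ep\log\log(1/\eta_\ep)\to0,\qquad \don=\emptyset.
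\]
For $n=3$, $D_\ep$ $\Gamma$-converges to $D$ for every choice of $\dod$ if and only if $\A$ is $\R$-elliptic and one of the first two conditions holds.
\end{corollary}

By (iii), no single exponent works in all dimensions, and the one in \eqref{H} is optimal as a function of $d(\A)$. We do not claim that \eqref{H} is necessary for each individual operator with $d(\A)\ge3$, which requires $n\ge4$. Nor do we identify the $\Gamma$-limit when it differs from $D$.

The planar deviator explains the threshold. Its kernel consists of the holomorphic functions. These can approximate a step outside a strip of width $\ep$ that reaches the Neumann boundary, at the price of a size $\exp\exp(C/\ep)$ inside the strip. Only the term weighted by $\eta_\ep$ sees this size. If $\eta_\ep$ is small enough, a crack therefore opens at a cost independent of the opening. In particular, the passage from convergence in measure to convergence in $L^1$ indicated in \cite[Remark~3.1]{CC} needs an additional hypothesis.

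In Section~\ref{sec:prel} we prove that $G(S)BD\cap BV^\A=(S)BD$ for $\R$-elliptic $\A$, which answers the question in \cite[Remark~2.10]{CC}. We also prove there a variant of Levinson's $\log\log$ theorem. It uses an iteration of Domar \cite{Dom}, which Logunov and Papazov \cite{LP} adapted to elliptic equations. In Section~\ref{sec:inf} this yields compactness, and then the lower bound. Section~\ref{sec:sup} gives the upper bound for every $A$; the geometric assumption is removed by means of the Korn inequality of \cite{CCS}. Theorem~\ref{teo:sharp} is proved in Section~\ref{sec:sharp}.

\section{Notation and preliminary results}\label{sec:prel}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $1^*:=n/(n-1)$. The reduced boundary of a set $E$ is $\partial^*E$, its perimeter in $U$ is $\mathrm{Per}(E;U)$, and $\omega_{n-1}$ is the measure of the unit ball of $\R^{n-1}$. A rigid motion is an affine map with zero symmetric gradient. The constants $c,C>0$ may change from line to line.

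\medskip
\paragraph{\bf $BD$ and $GBD$ functions.}
Let $U\subset\Rn$ be open and bounded. We refer to \cite{AFP,ACD,DM} for the spaces $(S)BV$, $(S)BD$ and $G(S)BD$. For $u\in SBD(U)$,
\[
\E u=e(u)\Ln+[u]\odot\nu_u\,\hn\llcorner J_u.
\]
The superscript $p$ indicates that $\hn(J_u)<\infty$ and $e(u)\in L^p$ (or $\nabla u\in L^p$, for $SBV$). For $\xi\in\Sn$ and $y\in\xi^\perp$, the slice $\widehat u^\xi_y(t):=u(y+t\xi)\cdot\xi$ is defined on $U^\xi_y:=\{t\colon y+t\xi\in U\}$.

For $u\in GBD(U)$ the set $J_u$, defined through one-sided approximate limits, is countably rectifiable. Let $J^\xi_u:=\{x\in J_u\colon[u]\cdot\xi\ne0\}$; then $\hn(J_u\sm J_u^\xi)=0$ for a.e.\ $\xi$. For every $\xi$ and a.e.\ $y$, the function $\widehat u^\xi_y$ jumps exactly on the slice of $J^\xi_u$, with amplitude $|[u]\cdot\xi|$ \cite[Theorems~6.2 and~8.1]{DM}. If $\lambda_u$ is the bounded measure in the definition of $GBD$, the area formula thus gives
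\begin{equation}\label{eq:slice}
\int_{\xi^\perp}|\mathrm D\widehat u^\xi_y|(U^\xi_y)\dhn(y)\le\lambda_u(U)+\int_{J_u}|[u]|\dhn.
\end{equation}
An $L^1$ function is in $BD(U)$ if the left-hand side is finite for all $\xi$, and in $SBD(U)$ if moreover a.e.\ slice is in $SBV$ \cite[Propositions~3.2 and~4.7]{ACD}.

We also use the \emph{closure theorem} \cite[Theorem~11.3]{DM}, \cite[Theorem~1.1]{CC21}. If $u_k\in GSBD^p(U)$ converge in measure to $u$, and $\|e(u_k)\|_{L^p}+\hn(J_{u_k})$ is bounded, then $u\in GSBD^p(U)$ and $e(u_k)\rightharpoonup e(u)$ in $L^p$.

\medskip
\paragraph{\bf Elliptic operators and functions of bounded $\A$-variation.}
The space $BV^\A(U)$ consists of the $u\in L^1(U;\Rn)$ for which $\A u$ is a bounded measure. Let $\A$ be $\R$-elliptic, so that $|w\oa\xi|\ge\kappa|w||\xi|$ for real $w,\xi$ and some $\kappa>0$. Let $K$ be the inverse Fourier transform of $-i(\A[\xi]^T\A[\xi])^{-1}\A[\xi]^T$. This kernel is smooth away from $0$ and homogeneous of degree $1-n$ \cite[Section~7.1]{Hor}. For compactly supported $u\in BV^\A(\Rn)$ and compactly supported measures $\mu$,
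\begin{equation}\label{eq:K}
u=K*\A u,\qquad \A^*\A(K*\mu)=\A^*\mu.
\end{equation}
Since $K\in L^r_{\rm loc}$ for $r<1^*$, the map $\mu\mapsto K*\mu$ is compact from measures on a ball to $L^r$ of that ball. Calder\'on-Zygmund theory \cite[Chapters~II and~III]{Ste} gives, for compactly supported $F\in L^p$,
\begin{equation}\label{eq:CZ}
\|\nabla(K*F)\|_{L^p}\le C\|F\|_{L^p},\qquad \Ln(\{|\nabla(K*F)|>t\})\le \frac Ct\|F\|_{L^1}.
\end{equation}
If $\A^*\A h=0$, each component $g$ of $h$ solves $P(\partial)g=0$, where $P(\xi):=\det(\A[\xi]^T\A[\xi])$ is elliptic and homogeneous. Solutions of this equation are analytic \cite[Sections~4.4 and~7.1]{Hor}. By scaling, they satisfy the Cauchy estimates
\begin{equation}\label{eq:Cauchy}
|\partial_\xi^jg(x)|\le C^{j+1}j!\,r^{-j}\,\frac1{\Ln(B_r)}\int_{B_r(x)}|g|,\qquad j\ge0,\quad|\xi|=1.
\end{equation}

\begin{remark}\label{rem:d}
Let $\A$ be $\R$-elliptic. Taking real and imaginary parts in $w\oa\xi=0$ shows that $\mathcal V_\A$ contains no nonzero multiple of a real vector. Hence $d(\A)\ne1$.

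Let $n=3$. A real symmetric matrix with vanishing middle eigenvalue has the form $w\odot\xi$. The middle eigenvalue is odd and continuous, so it vanishes somewhere on the unit circle of any plane of matrices. Thus $\ker A=\R M$ for some $M$, possibly zero. If $0\ne\zeta\in\mathcal V_\A$, then $M\neq0$ and $\zeta\cdot x$ divides the quadratic form $Mx\cdot x$. So $\mathcal V_\A$ lies in a union of two complex lines, and $d(\A)\le2$.
\end{remark}

The next result extends \cite[Theorem~2.9]{CC}. We keep the blow-up scheme of that proof, and replace its Poincar\'e inequality by \eqref{eq:K}.

\begin{theorem}\label{teo:BD}
Let $U\ne\emptyset$ be open and bounded. Each of the identities
\[
GBD(U)\cap BV^\A(U)=BD(U),\qquad GSBD(U)\cap BV^\A(U)=SBD(U)
\]
holds if and only if $\A$ is $\R$-elliptic.
\end{theorem}

\begin{proof}
The inclusions $\supset$ always hold. Let $\A$ be $\R$-elliptic and $u\in GBD(U)\cap BV^\A(U)$. By \cite[Theorem~2.56]{AFP},
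\[
\Theta(x):=\limsup_{r\to0}\frac{|\A u|(B_r(x))}{\omega_{n-1}r^{n-1}}\qquad\text{satisfies}\qquad\int_{J_u}\Theta\dhn\le|\A u|(U).
\]
Fix $x\in J_u$ with $\Theta(x)<\infty$, say $x=0$. Take $\varphi\in C_c^\infty(U)$ equal to $1$ near $0$, and set $\mu:=\A(\varphi u)$. Then $|\mu|(B_r)\le Cr^{n-1}$ for all $r>0$. For small $r$ and $y\in B_1$, \eqref{eq:K} gives
\[
u_r(y):=u(ry)=r^{1-n}\int_{B_{2r}}K\Big(y-\frac zr\Big)\dd\mu(z)+\int_{\Rn\sm B_{2r}}K(ry-z)\dd\mu(z).
\]
The first term is bounded in $L^s(B_1)$ for $1<s<1^*$, uniformly in $r$. The gradient of the second is at most
\[
Cr\int_{\Rn\sm B_{2r}}|z|^{-n}\dd|\mu|(z)\le Cr\sum_{j\ge1}(2^jr)^{-1}\le C.
\]
Hence $u_r-c_r$ is bounded in $L^s(B_1)$ for suitable constants $c_r$. As $r\to0$, $u_r$ converges in measure to the step function with values $u^\pm(0)$ and normal $\nu_u(0)$. So the $c_r$ are bounded and the convergence holds in $L^1(B_1)$. Lower semicontinuity of the $\A$-variation yields
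\[
\omega_{n-1}|[u](0)\oa\nu_u(0)|\le\liminf_{r\to0}|\A u_r|(B_1)\le\omega_{n-1}\Theta(0).
\]
Therefore
\begin{equation}\label{eq:jump}
\kappa\int_{J_u}|[u]|\dhn\le|\A u|(U),
\end{equation}
and both identities follow from \eqref{eq:slice}.

Conversely, let $w\oa\nu=0$ for some $w,\nu\in\Sn$. Choose disjoint closed cylinders $Z_j$ in a compact subset of $U$, with axis $\nu$, radius $r_j\le2^{-j}$ and height $2^{-j}r_j$. Set
\begin{equation}\label{eq:slabs}
z_N:=\sum_{j=1}^Nr_j^{1-n}w\,\chi_{Z_j}.
\end{equation}
Then $z_N$ converges in $L^1$ to some $z$, $e(z_N)=0$, and $\hn(J_{z_N})\le C$. Only the lateral faces contribute to $\A z_N$, so $|\A z_N|(U)\le C\sum_j2^{-j}$. Thus $z\in GSBD^p(U)\cap BV^\A(U)$. But the integral of $|[z]|$ on each base of each $Z_j$ is $\omega_{n-1}$, so $z\notin BD(U)$.
\end{proof}

We now show that an analytic function which is controlled outside a small set is either bounded in the interior or doubly exponentially large.

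\begin{lemma}\label{le:loglog}
Given $d\ge2$, $R>0$ and $C_0\ge1$, there are $T,c_0>0$ with the following property. Let $g$ be real and smooth near $\ol B_R\subset\R^d$, let $\omega\subset\R^d$ be measurable, and let $M\ge e^e$. Assume that
\begin{itemize}
\item[(a)] $|\partial_\xi^jg(x)|\le C_0^{j+1}j!\,r^{-j}\max\{1,\sup_{B_r(x)}|g|\}$ whenever $B_r(x)\subset B_R$, $|\xi|=1$, $j\ge1$;
\item[(b)] $\mathcal L^d(\{x\in B_R\sm\omega\colon|g(x)|>t\})\le C_0/t$ for all $t>0$;
\item[(c)] $|g|\le M$ in $B_R$, and $\mathcal L^d(\omega)(\log\log M)^{d-1}\le c_0$.
\end{itemize}
Then $|g(0)|\le T$.
\end{lemma}

\begin{proof}
\emph{Step 1: propagation of smallness} (cf.\ \cite{Ves}). Let $L:=8d$ and $\beta:=(2C_0L^2)^{-1}$. Suppose that $1\le t\le S$, that $|g|\le S$ in $B_r(x)\subset B_R$, and that $|g|\le t$ on at least half of a half-ball with centre $x$ and radius $\beta r$. We claim that
\begin{equation}\label{eq:small}
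|g(x)|\le(L+C_0)\sqrt{tS}.
\end{equation}
By polar coordinates, some radius $I$ of the half-ball contains a set $E$ of length at least $\beta r/(2d)$ on which $|g|\le t$. Let $Q$ be the Taylor polynomial of $g|_I$ at $x$ of degree $j-1$. By (a), applied on balls of radius $r/2$, we have $|g-Q|\le C_0L^{-2j}S$ on $I$. The Remez inequality $\sup_I|Q|\le(4|I|/|E|)^{\deg Q}\sup_E|Q|$ \cite[Section~5.1]{BE} gives
\[
|g(x)|\le L^jt+C_0L^{-j}S.
\]
Choosing $j\ge1$ with $L^{j-1}\le\sqrt{S/t}<L^j$ proves \eqref{eq:small}.

\emph{Step 2: iteration.} Take $T\ge(L+C_0)^8$ and suppose that $|g(0)|>T$. Let $T_j:=T^{(3/2)^j}$, and let $N\ge0$ be the largest index with $T_N\le\max_{\ol B_R}|g|$. Then $N+1\le4\log\log M$. For $j\le N$, let $x_j$ be a point of $\ol B_R\cap\{|g|\ge T_j\}$ closest to $0$. Put $s_j:=|x_j|$, $s_{N+1}:=R$ and $r_j:=s_{j+1}-s_j\geq0$. Then $\sum_{j=0}^Nr_j=R$, and $|g|\le T_{j+1}$ in $B_{r_j}(x_j)$.

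Consider the half-balls $H_j:=\{y\in B_{\beta r_j}(x_j)\colon(y-x_j)\cdot x_j>0\}$, taking any half if $x_j=0$. They lie in the disjoint annuli $\{s_j<|y|<s_{j+1}\}$. We have $|g|>T_j^{1/4}$ on at least half of $H_j$: otherwise \eqref{eq:small} would give $|g(x_j)|\le(L+C_0)T_j^{7/8}$, which is false. By (b),
\[
r_j\le C\,\mathcal L^d(\omega\cap H_j)^{1/d}+C\,T_j^{-1/(4d)}.
\]
Summing and using H\"older's inequality,
\[
R\le C\big(\mathcal L^d(\omega)(N+1)^{d-1}\big)^{1/d}+C\sum_{j\ge0}T_j^{-1/(4d)},
\]
with $C=C(d,C_0)$. This is impossible if $c_0$ is small and $T$ is large.
\end{proof}

\section{$\Gamma$-$\liminf$ inequality}\label{sec:inf}

In this section $\A$ is $\R$-elliptic, $\ep_k\to0$, $\eta_k:=\eta_{\ep_k}$, and $\sup_kD_{\ep_k}(u_k,v_k)<\infty$. Fix a ball $\widehat B\supset\ol\Omega$ and consider the open set
\[
\Omega':=\widehat B\sm(\partial\Omega\sm\dod).
\]
We extend $u_k$ by $u_0$ and $v_k$ by $1$, obtaining Sobolev functions on $\Omega'$. Integrating over $\Omega'$ instead of $\Omega$ adds $\int_{\Omega'\sm\Omega}W(e(u_0))\dx+o(1)$ to the energy. For $\lambda\in(0,1)$ and large $k$, \eqref{eq:f} gives
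\begin{equation}\label{eq:b1}
\Ln(\{v_k\le\lambda\})\le C_\lambda\ep_k,\qquad\int_{\{v_k>\lambda\}}|e(u_k)|^p\dx\le C_\lambda,\qquad\int_{\Omega'}|e(u_k)|^p\dx\le\frac C{\eta_k}.
\end{equation}
In particular $v_k\to1$ in measure. Since $\|\A u_k\|_{L^p}\le C\ep_k^{-1/p'}$, H\"older's inequality on $\{v_k\le\frac12\}$ and on its complement also gives
\begin{equation}\label{eq:b2}
\|\A u_k\|_{L^1(\Omega')}\le C.
\end{equation}
Condition \eqref{H} enters only through the following result.

\begin{proposition}\label{prop:comp}
Assume that $\don=\emptyset$ or that \eqref{H} holds. Then every point of $\Omega'$ is the centre of a ball on which, for suitable rigid motions $\rho_k$, the sequence $u_k-\rho_k$ is precompact in $L^r$ for all $r<1^*$.
\end{proposition}

\begin{proof}
If $\don=\emptyset$, then $u_k-u_0\in W^{1,p}_0(\Omega;\Rn)$. By \eqref{eq:K} and \eqref{eq:b2}, $u_k$ is precompact in $L^r(\widehat B)$.

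Assume \eqref{H}, let $d:=d(\A)$, and let the point be $0$. Fix $B_{4R}\Subset\Omega'$ and write
\[
u_k=w_k+h_k,\qquad w_k:=K*(\chi_{B_{4R}}\A u_k).
\]
The $w_k$ are precompact in $L^r(B_{4R})$, and $\A^*\A h_k=0$ in $B_{4R}$. By Korn's inequality and Rellich's theorem, it suffices to bound $e(h_k)$ uniformly near $0$.

\emph{Step 1: first estimates.} By \eqref{eq:CZ} and \eqref{eq:b2}, $\Ln(B_{4R}\cap\{|\A h_k|>t\})\le C/t$. Lemma~\ref{le:loglog}, in dimension $n$ and with $\omega=\emptyset$, bounds $\A h_k$ uniformly in $B_{3R}$. By \eqref{eq:Cauchy},
\begin{equation}\label{eq:Ah}
\sup_k\|\nabla^j\A h_k\|_{L^\infty(B_{2R})}<\infty\qquad\text{for every }j\ge0.
\end{equation}
Let $g_k$ be a fixed entry of $e(h_k)$ and $\omega_k:=\{v_k\le\frac12\}$. From \eqref{eq:CZ}, \eqref{eq:Cauchy}, \eqref{eq:b1} and \eqref{eq:b2} we get, in $B_{2R}$,
\begin{equation}\label{eq:class}
P(\partial)g_k=0,\qquad|g_k|\le\frac C{\eta_k},\qquad\Ln(\{|g_k|>t\}\sm\omega_k)\le\frac Ct,\qquad\Ln(\omega_k)\le C\ep_k.
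\end{equation}

\emph{Step 2: the characteristic variety.} Let $\mathcal I$ be the polynomial ideal generated by the $n\times n$ minors of $\A[\zeta]$. Its zero set is $\mathcal V_\A$. By Cramer's rule, for $Q\in\mathcal I$ the components of $Q(\partial)h$ are linear combinations of derivatives of the entries of $\A h$.

Cover $\mathcal V_\A$ by spaces $Y_j+iY_j$, $j=1,\dots,\ell$, with $\dim Y_j=d$. The polynomials $\prod_{j=1}^\ell(\xi_j\cdot\zeta)$ with $\xi_j\in Y_j^\perp$ vanish on $\mathcal V_\A$. By the Nullstellensatz, a power of the ideal they generate lies in $\mathcal I$. After repeating each $Y_j$ sufficiently often in the list, we may assume that all these products belong to $\mathcal I$. Then \eqref{eq:Ah} and multilinearity give
\begin{equation}\label{eq:top}
|\partial_{\xi_1}\cdots\partial_{\xi_\ell}g_k|\le C\quad\text{in }B_{2R},\qquad\text{for all }\xi_j\in Y_j^\perp,\ |\xi_j|\le1.
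\end{equation}

\emph{Step 3: descent by finite differences.} Write $\Delta_\xi g:=g(\cdot+\xi)-g$. For $0\le j\le\ell$ consider the following statement.
\begin{itemize}
\item[$(*_j)$] There are $0<\varrho\le R/\ell$, $C$ and $k_0$ such that $|\Delta_{\xi_1}\cdots\Delta_{\xi_j}g_k|\le C$ in $B_\varrho$, for all $k\ge k_0$ and all $\xi_i\in Y_i^\perp$ with $|\xi_i|\le\varrho$.
\end{itemize}
Statement $(*_\ell)$ follows from \eqref{eq:top}, and $(*_0)$ is what we need. Assume $(*_j)$ with $j\ge1$, and set $G:=\Delta_{\xi_1}\cdots\Delta_{\xi_{j-1}}g_k$. In $B_R$ the function $G$ satisfies \eqref{eq:class}, uniformly in the $\xi_i$, with $\omega_k$ replaced by a union $\widetilde\omega_k$ of $2^{j-1}$ of its translates.

Fix $x\in B_{\varrho/4}$. Let $B'$ and $B''$ be the balls of centre $0$ and radius $\varrho/4$ in $Y_j$ and $Y_j^\perp$, and put $g(y):=G(x+y)$ for $y\in B'$. By $(*_j)$,
\begin{equation}\label{eq:osc}
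|G(x+y+z)-g(y)|\le C\qquad\text{for }y\in B',\ z\in B''.
\end{equation}
If $d=0$, then $B''=B_{\varrho/4}$. By \eqref{eq:class}, for large $k$ we have $|G|\le C$ somewhere in $x+B''$. So \eqref{eq:osc} bounds $G(x)$.

If $d\ge2$, we apply Lemma~\ref{le:loglog} to $g$ on $B'$. Condition (a) follows from \eqref{eq:Cauchy} for $G$, together with \eqref{eq:osc}. Let $\omega$ be the set of $y\in B'$ such that $x+y+z\in\widetilde\omega_k$ for at least half of the $z\in B''$. By Fubini's theorem, $\mathcal L^d(\omega)\le C\ep_k$. If $t$ is large, $y\notin\omega$ and $|g(y)|>t$, then at least half of $x+y+B''$ lies in $\{|G|>t/2\}\sm\widetilde\omega_k$. Fubini's theorem then gives (b), which is trivial for bounded $t$. Finally, \eqref{H} gives (c) for large $k$, with $M=C/\eta_k$.

In both cases $|G(x)|\le C$, uniformly in $x$, in the $\xi_i$ and in large $k$. This is $(*_{j-1})$.
\end{proof}

\begin{proof}[Proof of the $\Gamma$-$\liminf$ inequality]
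Let $u_k\to u$ in measure in $\Omega'$. We may assume that the energies converge, and pass freely to subsequences. The rigid motions of Proposition~\ref{prop:comp} are bounded in measure, hence bounded. Therefore
\begin{equation}\label{eq:L1}
u_k\to u\quad\text{in }L^1_{\rm loc}(\Omega'),\qquad\A u_k\stackrel*\rightharpoonup\A u\quad\text{as bounded measures in }\Omega'.
\end{equation}

\emph{Step 1: the bulk and brittle terms.} These are treated as in \cite{FI,CC}, without using ellipticity; we recall the argument. Let $c_q:=(q')^{1/q'}(\gamma q)^{1/q}$. Young's inequality and the coarea formula give
\begin{equation}\label{eq:MM}
I_k^\lambda:=\int_{\{v_k>\lambda\}}\Big[\frac{\psi(v_k)}{\ep_k}+\gamma\ep_k^{q-1}|\nabla v_k|^q\Big]\dx\ge c_q\int_\lambda^1\psi(t)^{1/q'}\,\mathrm{Per}(\{v_k>t\};\Omega')\dd t.
\end{equation}
By Fatou's lemma, for some $t$ the perimeters are bounded along a subsequence. The closure theorem, applied to $u_k\chi_{\{v_k>t\}}$, shows that $u\in GSBD^p(\Omega')$ and
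\begin{equation}\label{eq:weak}
e(u_k)\chi_{\{v_k>\lambda\}}\rightharpoonup e(u)\quad\text{in }L^p(\Omega')
\end{equation}
for $\lambda=t$. By \eqref{eq:b1} this holds for every $\lambda\in(0,1)$. Since $W$ is convex and $W(0)=0$, using \eqref{eq:weak} and letting $\lambda\to1$ we get
\begin{equation}\label{eq:bulk}
\liminf_k\int_{\Omega'}v_kW(e(u_k))\dx\ge\int_{\Omega'}W(e(u))\dx.
\end{equation}

Now fix any $t\in(0,1)$, an open $U\subset\Omega'$ and $\xi\in\Sn$, and let $E_k:=\{v_k>t\}$. We may assume that $u_k\to u$ and $v_k\to1$ a.e. Let $N_k(y)$ be the number of jumps of $\chi_{E_k}$ on $U^\xi_y$, and let $F_k(y)$ be the integral of $|e(u_k)\xi\cdot\xi|^p$ on the slice of $E_k$. For a.e.\ $y$, along any subsequence with $F_k(y)$ bounded, each interval around a jump of $\widehat u^\xi_y$ eventually contains two jumps of $\chi_{E_k}$. Otherwise the slices of $E_k$ would contain subintervals exhausting it, and $\widehat u^\xi_y$ would be in $W^{1,p}_{\rm loc}$ there. Applying Fatou's lemma to $N_k+\theta F_k$ and letting $\theta\to0$,
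\[
\liminf_k\mathrm{Per}(E_k;U)\ge2\int_{J_u^\xi\cap U}|\nu_u\cdot\xi|\dhn.
\]
Optimising $\xi$ on disjoint open sets gives $\liminf_k\mathrm{Per}(E_k;\Omega')\ge2\hn(J_u)$. By \eqref{eq:MM},
\begin{equation}\label{eq:brittle}
\liminf_kI_k^\lambda\ge2c_q\Big(\int_\lambda^1\psi^{1/q'}\Big)\hn(J_u).
\end{equation}

\emph{Step 2: $u\in SBD^p(\Omega)$.} By \eqref{eq:L1}, Theorem~\ref{teo:BD} and \eqref{eq:jump}, we have $u\in SBD_{\rm loc}(\Omega')$ and $|\E u|(\Omega')<\infty$. Near each point of $\partial\Omega$ there is an open cone of directions $\xi$ in which segments of a fixed length, starting in $\Omega$, stay in $\Omega$ and end in a compact subset of it. Integrating $\mathrm D_\xi(u\cdot\xi)=\E u\,\xi\cdot\xi$ along them, for $n$ independent directions, shows that $u$ is integrable up to $\partial\Omega$. Hence $u\in SBD^p(\Omega)$.

\emph{Step 3: the cohesive term.} By \eqref{eq:L1} and \eqref{eq:weak},
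\[
\chi_{\{v_k\le\lambda\}}\A u_k\stackrel*\rightharpoonup\A u-A(e(u))\Ln=[u]\oa\nu_u\,\hn\llcorner J_u.
\]
For every $\theta>0$, \eqref{eq:f} gives $f^{1/p}\ge(1-\theta)\phi-C_\theta$, and $\Ln(\{v_k\le\lambda\})\to0$. Young's inequality and Reshetnyak's theorem \cite[Theorem~2.38]{AFP} then yield
\[
\liminf_k\int_{\{v_k\le\lambda\}}\Big[\ep_k^{p-1}f(\A u_k)+\frac{\psi(v_k)}{\ep_k}\Big]\dx\ge p^{\frac1p}(p')^{\frac1{p'}}\psi(\lambda)^{\frac1{p'}}\int_{J_u}\phi([u]\oa\nu_u)\dhn.
\]
We add \eqref{eq:bulk} and \eqref{eq:brittle}, let $\lambda\to0$, and subtract $\int_{\Omega'\sm\Omega}W(e(u_0))\dx$. The part of $J_u$ lying on $\dod$ gives the boundary term of $D$. Thus $D(u,1)\le\liminf_kD_{\ep_k}(u_k,v_k)$.
\end{proof}

\begin{proof}[Proof of the compactness statement]
Consider the set of points of $\Omega'$ near which $u_k$ is bounded in $L^1$. It is open and contains $\widehat B\sm\ol\Omega$. By Proposition~\ref{prop:comp} it is relatively closed, because rigid motions that are bounded on one ball are bounded on every ball. By the assumption on $\dod$, it is all of $\Omega'$. So $u_k$ is precompact in $L^r_{\rm loc}(\Omega')$.

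Global compactness for $\don=\emptyset$ was obtained in the proof of Proposition~\ref{prop:comp}. Let $\A$ be $\C$-elliptic. On each component of $\Omega$ we then have $\|u_k-\pi_k\|_{L^{1^*}}\le C\|\A u_k\|_{L^1}$, for polynomials $\pi_k$ of bounded degree \cite[Proposition~2.6 and Remark~2.8]{CC}. Along a subsequence converging in measure the $\pi_k$ are bounded. Hence $u_k$ is bounded in $L^{1^*}(\Omega)$ and converges in $L^r(\Omega)$.

Since $D_\ep(u_0,1)\le C$, the assertion on quasi-minimisers follows from compactness and $\Gamma$-convergence.
\end{proof}

\section{$\Gamma$-$\limsup$ inequality}\label{sec:sup}

In this section $A$ is arbitrary and \eqref{H} is not needed. We use three known results, valid for every bounded open Lipschitz set $U$.

\begin{theorem}[{\cite[Theorem~1.1]{Cri}}]\label{teo:Cri}
For $z\in SBD^p(U)$ there are $z_k\in SBV^p(U;\Rn)\cap L^\infty$ such that $\|z_k-z\|_{BD}+\|e(z_k)-e(z)\|_{L^p}+\hn(J_{z_k}\triangle J_z)\to0$.
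\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{CCS}}]\label{teo:CCS}
For $z\in GSBD^p(U)$ there are $y\in W^{1,p}(U;\Rn)$ and a set $\omega\subset U$ of finite perimeter such that $y=z$ in $U\sm\omega$ and
\[
\Ln(\omega)^{1/1^*}+\hn(\partial^*\omega)\le C\hn(J_z),\qquad\|e(y)\|_{L^p}\le C\|e(z)\|_{L^p},\qquad C=C(p,U).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.1]{CT}}]\label{teo:CT}
For $z\in SBV^p(U;\Rn)\cap L^\infty$ there are equibounded $z_k\in SBV(U;\Rn)$ with the following properties. The set $\ol{J_{z_k}}\cap U$ lies in finitely many hyperplanes and differs from $J_{z_k}$ by an $\hn$-null set, and $\nabla z_k\in L^\infty$. Moreover $z_k\to z$ in $L^1$, $\nabla z_k\to\nabla z$ in $L^p$, and
\[
\limsup_k\int_{J_{z_k}\cap\ol{U'}}\varphi([z_k],\nu_{z_k})\dhn\le\int_{J_z\cap\ol{U'}}\varphi([z],\nu_z)\dhn
\]
for every open $U'\Subset U$ and every continuous $\varphi\ge0$ with $\varphi(-w,-\nu)=\varphi(w,\nu)$.
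\end{theorem}

For a rectifiable set $S$ with normal $\nu$, and with $[z]=0$ outside $J_z$, we write
\[
\mathcal E(z,S):=\int_\Omega W(e(u_0+z))\dx+\int_S\sigma([z],\nu)\dhn.
\]
We call a pair $(z,S)$ \emph{regular} if:
\begin{itemize}
\item $z\in SBV(\Rn;\Rn)$ has compact support, and $z$ and $\nabla z$ are bounded;
\item $S\supset J_z$ is a compact subset of a finite union of hyperplanes;
\item $S\cup\supp z$ does not meet $\ol{\dod}$.
\end{itemize}

\begin{lemma}\label{le:dens}
For $u\in SBD^p(\Omega)$ and $\theta>0$ there is a regular pair $(z,S)$ with $\|u_0+z-u\|_{L^1(\Omega)}<\theta$ and $\mathcal E(z,S\cap\ol\Omega)<D(u,1)+\theta$.
\end{lemma}

\begin{proof}
We start from $z:=(u-u_0)\chi_\Omega\in SBD^p(\Rn)$, for which $D(u,1)=\mathcal E(z,J_z\cap(\Omega\cup\dod))$, and modify it three times.

\emph{Step 1: reduction to $SBV^p\cap L^\infty$.} Let $z_k$ be given by Theorem~\ref{teo:Cri} on $\widehat B$. On the Lipschitz set $U:=\widehat B\sm\ol\Omega$ we have $z_k\to0$ in $L^1$, $e(z_k)\to0$ in $L^p$ and $\hn(J_{z_k}\cap U)\to0$. Let $y_k$ and $\omega_k$ be given by Theorem~\ref{teo:CCS} for $z_k|_U$. Then $y_k\to0$ in measure and $e(y_k)\to0$ in $L^p$. By Korn's inequality on each component, $y_k\to0$ in $W^{1,p}(U)$. Extend $y_k$ so that $y_k\to0$ in $W^{1,p}(\Rn)$, and set
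\[
z_k':=(z_k-y_k)\chi_\Omega\in SBV^p(\Rn;\Rn).
\]
We have $e(z_k')\to e(z)$ in $L^p$ and, by continuity of the trace, $z_k'\to z$ in $BD(\Rn)$. At $\hn$-a.e.\ point of $\partial\Omega\sm(J_{z_k}\cup\partial^*\omega_k)$, the inner trace of $z_k-y_k$ equals the outer one, which is zero. Hence $\hn(J_{z_k'}\sm J_z)\to0$, and
\[
\limsup_k\mathcal E\big(z_k',J_{z_k'}\cap(\Omega\cup\dod)\big)\le D(u,1).
\]
Truncating the components of $z_k'$ at a high level increases the energy by an arbitrarily small amount, since $\nabla z_k'\in L^p$ and $[z_k']\in L^1$. So we may assume that $z\in SBV^p(\Rn;\Rn)\cap L^\infty$ and $z=0$ outside $\Omega$.

\emph{Step 2: moving the boundary jump.} As $\Omega$ is Lipschitz, there is $X\in C_c^\infty(\Rn;\Rn)$ with $X\cdot\nu_{\partial\Omega}\ge c>0$ a.e.\ on $\partial\Omega$ \cite[Lemma~1.5.1.9]{Gri}. In local graph coordinates one sees that, for small $s>0$,
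\[
x+sX(x)\notin\ol\Omega\quad\text{for }x\in\partial\Omega,\qquad x-sX(x)\in\Omega\quad\text{for }x\in\ol\Omega.
\]
Let $O$ be an open neighbourhood of $\ol{\dod}$. Let $\chi$ be smooth, equal to $1$ on $\ol{\dod}$ and to $-1$ outside a compact subset of $O$. For small $s$, the map $\Phi_s:=\mathrm{id}+s\chi X$ is a diffeomorphism with $\Phi_s(\ol\Omega)\subset\Omega\cup O$ and $\Phi_s(\ol{\dod})\cap\ol\Omega=\emptyset$. Thus $z_s:=z\circ\Phi_s$ has compact support in $\widehat B\sm\ol{\dod}$.

As $s\to0$, $z_s\to z$ and $\nabla z_s\to\nabla z$ in $L^p$. A change of variables gives
\[
\limsup_{s\to0}\mathcal E(z_s,J_{z_s}\cap\ol\Omega)\le\mathcal E\big(z,J_z\cap(\Omega\cup\dod)\big)+C(1+\|z\|_\infty)\,\hn\big((O\cap\partial\Omega)\sm\dod\big).
\]
The last term is arbitrarily small for a suitable $O$, because $\hn(\ol{\dod}\sm\dod)=0$.

\emph{Step 3: polyhedral jump.} Apply Theorem~\ref{teo:CT} to $z_s$ on $\widehat B$, with $U'=\Omega$ and $\varphi=\sigma$, obtaining functions $z_{s,k}$. Take $\zeta\in C_c^\infty(\widehat B\sm\ol{\dod};[0,1])$ equal to $1$ near $\supp z_s$. Then $\zeta z_{s,k}\to z_s$ and $\nabla(\zeta z_{s,k})\to\nabla z_s$ in $L^p$, and $\sigma(\zeta w,\nu)\le\sigma(w,\nu)$. For large $k$, the pair $(\zeta z_{s,k},\ol{J_{z_{s,k}}}\cap\supp\zeta)$ has the required properties.
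\end{proof}

\begin{proof}[Proof of the $\Gamma$-$\limsup$ inequality]
By Lemma~\ref{le:dens} and lower semicontinuity of the upper $\Gamma$-limit, it suffices to bound the latter at $(u_0+z,1)$ by $\mathcal E(z,S\cap\ol\Omega)$, for a regular pair. As in \cite{FI,CC}, we spread the jump linearly over a fully damaged layer.

Let $\Pi_1,\dots,\Pi_l$ be distinct hyperplanes covering $S$, with normals $\nu_i$, signed distances $d_i$ and orthogonal projections $\pi_i$. Put $S_i:=S\cap\Pi_i$. Let $\Sigma$ be the intersection of $\bigcup_{i\ne j}\Pi_i\cap\Pi_j$ with a compact neighbourhood of $S\cup\supp z$ that avoids $\ol{\dod}$. Fix a smooth $\tau\colon\Rn\to(0,\infty)$, and define
\[
N_i:=\{x\colon\pi_ix\in S_i,\ |d_i(x)|\le\tfrac\ep2\tau(\pi_ix)\},\qquad N_0:=\{\dist(\cdot,\Sigma)\le2L\ep\}.
\]
We choose $L$ so large that, for small $\ep$, points of $N_i$ at distance at least $L\ep$ from $\Sigma$ have distance greater than $\ep\max_S\tau$ from every $\Pi_j$, $j\ne i$.

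Let $\vartheta(s):=s-\frac12\operatorname{sign}s$ for $|s|\le\frac12$, and $\vartheta(s):=0$ otherwise. Let $\chi_\ep$ be a cut-off function vanishing within distance $L\ep$ of $\Sigma$, equal to $1$ outside $N_0$, and with $|\nabla\chi_\ep|\le C/\ep$. Denoting by $[z]_i$ the jump across $\Pi_i$, set
\[
z_\ep(x):=\chi_\ep(x)\Big(z(x)+\sum_{i=1}^l[z]_i(\pi_ix)\,\vartheta\Big(\frac{d_i(x)}{\ep\tau(\pi_ix)}\Big)\Big),\qquad u_\ep:=u_0+z_\ep.
\]
The function $z$ is Lipschitz on each convex cell cut out by the hyperplanes, and the sum cancels its jumps. Hence $z_\ep$ is Lipschitz, $|z_\ep|\le C$, $|\nabla z_\ep|\le C/\ep$, and $z_\ep=z$ outside $N:=\bigcup_{i=0}^lN_i$. Moreover
\begin{equation}\label{eq:layer}
\A z_\ep(x)=\frac{[z]_i(\pi_ix)\oa\nu_i}{\ep\tau(\pi_ix)}+O(1)\qquad\text{a.e.\ in }N_i\sm N_0.
\end{equation}

Given $\theta>0$, the one-dimensional Modica-Mortola problem provides $V\in C^1(\R;[0,1])$, with $V=0$ on $(-\infty,0]$ and $V=1$ near $+\infty$, such that $2\int_0^\infty(\psi(V)+\gamma|V'|^q)\le a+\theta$. Let $v_\ep:=\min_{0\le i\le l}v_\ep^i$, where
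\[
v^0_\ep(x):=V\Big(\frac{\dist(x,\Sigma)}\ep-2L\Big),\qquad v^i_\ep(x):=V\Big(\frac{\dist(x,S_i)}\ep-\frac{\tau(\pi_ix)}2\Big).
\]
Then $v_\ep=0$ on $N$, the boundary conditions hold for small $\ep$, and $(u_\ep,v_\ep)\to(u_0+z,1)$ in $L^1$.

The last two terms of $D_\ep$ at $v_\ep$ are bounded by the sum of those at the $v_\ep^i$. The contribution of $v_\ep^0$ is $O(\ep)$, as $\Ln(\{v_\ep^0<1\})\le C\ep^2$. For $i\ge1$ we write $x=y+\ep s\nu_i$ with $y\in\Pi_i$. The rescaled integrands are bounded and supported in a fixed bounded set, and they eventually vanish if $y\notin S_i\cap\ol\Omega$. By Fatou's lemma, the upper limit of these two terms is at most
\[
\int_{S\cap\ol\Omega}\big(a+\theta+\psi(0)\tau\big)\dhn.
\]
Outside $N$, the elastic terms are at most $\int_\Omega W(e(u_0+z))\dx+o(1)$. On $N$, whose measure is $O(\ep)$, the term weighted by $\eta_\ep$ is at most $C\eta_\ep(1+\ep^{1-p})\to0$. The term $\ep^{p-1}f(\A u_\ep)$ contributes $O(\ep+\ep^{p-1})$ on $N_0$. On the layers we estimate it by \eqref{eq:layer} and \eqref{eq:f}; remainders bounded in $L^p$, such as $\A u_0$, do not affect the limit. Altogether,
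\begin{align*}
\limsup_{\ep\to0}D_\ep(u_\ep,v_\ep)&\le\int_\Omega W(e(u_0+z))\dx\\
&\quad+\int_{S\cap\ol\Omega}\Big(a+\theta+\psi(0)\tau+\tau^{1-p}\phi([z]\oa\nu)^p\Big)\dhn.
\end{align*}
For $s>0$, the minimum of $\psi(0)\tau+\tau^{1-p}s^p$ is $bs$, attained at $\tau=c_ps$ with $c_p:=((p-1)/\psi(0))^{1/p}$. We let $\tau$ tend to $\theta+c_p\phi([z]\oa\nu)$ a.e.\ on $S$, through equibounded smooth functions $\tau\ge\theta$, and then let $\theta\to0$. The right-hand side tends to $\mathcal E(z,S\cap\ol\Omega)$. This completes the proof of Theorem~\ref{teo:main}.
\end{proof}

\begin{remark}
All the approximations above converge in $L^1$, and \eqref{eq:L1} is automatic for sequences converging in $L^1$. In the $L^1$ topology, therefore, $D_\ep$ $\Gamma$-converges to $D$ for every $\R$-elliptic $\A$, without \eqref{H}.
\end{remark}

\section{Optimality of the assumptions}\label{sec:sharp}

The counterexamples rest on a quantitative Runge approximation of $y_m^+:=\max\{y_m,0\}$ in $\R^m$. We obtain it by duality from propagation of smallness, as R\"uland and Salo do in \cite{RS}. The singularities are moved away along a dyadic tree of tubes, of the kind used in branched transport \cite{Xia}.

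\begin{lemma}\label{le:Runge}
Let $m\ge2$ and $\alpha:=1/(m-1)$. There is $C=C(m)$ such that, for small $\delta>0$, there exist a harmonic function $h_\delta$ on $B_1\subset\R^m$ and a compact set $S_\delta\subset\{|y_m|\le\delta^\alpha\}$ with:
\begin{itemize}
\item[(a)] $\mathcal L^m(\{\dist(\cdot,S_\delta)\le2\delta\})\le C\delta$;
\item[(b)] $|\nabla h_\delta-e_m\chi_{\{y_m>0\}}|+|\nabla^2h_\delta|\le C\delta$ in $B_1\cap\{\dist(\cdot,S_\delta)\ge\delta\}$;
\item[(c)] $|\nabla h_\delta|+|\nabla^2h_\delta|\le\exp\exp(C\delta^{-\alpha})$ in $B_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q:=[-2,2]^{m-1}\times\{0\}$, and let $\Gamma_0$ be the segment from $3e_1$ to $0$. For $j\ge1$, let $\Gamma_j$ be the union of the segments joining the centres of the $2^{j(m-1)}$ dyadic subcubes of $Q$ of generation $j$ to the centres of their parents. Set $\varrho_j:=\delta^\alpha2^{-j(m-1)/m}$, and let $J\ge0$ be the last index with $\varrho_J\ge\delta$. Then $\varrho_J<2\delta$, and for $j\le J$
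\begin{equation}\label{eq:tree}
1\le\frac{2^{-j}}{\varrho_j}=\delta^{-\alpha}2^{-j/m},\qquad 2^{j(m-1)}\,2^{-j}\varrho_j^{m-1}=\delta\,2^{-j/m}.
\end{equation}
Define
\[
S_\delta:=\{\dist(\cdot,Q)\le\varrho_J\}\cup\bigcup_{j=0}^J\{\dist(\cdot,\Gamma_j)\le\varrho_j\},\qquad B^*:=\ol B_{\varrho_0}(3e_1).
\]
Summing the volumes of the tubes by means of \eqref{eq:tree} gives (a).

We reach any $y\in Q$ from $3e_1$ by following one segment of each $\Gamma_j$, $j\le J$, and then a segment inside a cube of generation $J$. This gives balls $B_{r_i}(y^i)\subset S_\delta$, $0\le i\le N$, with
\[
y^0=3e_1,\quad r_0=\varrho_0,\quad y^N=y,\quad r_{i+1}\le r_i,\quad|y^{i+1}-y^i|\le r_i/4.
\]
By \eqref{eq:tree} we can take $N\le C\delta^{-\alpha}$, the same for all $y$.

Let $g$ be harmonic near $S_\delta$, with $\max_{S_\delta}|g|=1$, and let $m_i:=\sup_{B_{r_i/4}(y^i)}|g|$. The three-balls inequality with radii $r_i/4$, $r_i/2$, $r_i$ gives $m_{i+1}\le Cm_i^\theta$, for some $\theta=\theta(m)\in(0,1)$. Hence $|g(y)|\le Cm_0^{\theta^N}$. Put $s:=\delta^{m+1}$. Distinguishing whether or not $m_0^{\theta^N}\le s$, we obtain
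\[
\Big|\int_Qg\dd\mathcal H^{m-1}\Big|\le Cs\max_{S_\delta}|g|+Cs^{-\theta^{-N}}\max_{B^*}|g|.
\]
By homogeneity this holds for every $g$ harmonic near $S_\delta$. The Hahn-Banach theorem in $C(S_\delta)\times C(B^*)$ gives measures $\mu_1$ on $S_\delta$ and $\mu_2$ on $B^*$ such that, for all these $g$,
\[
\int_Qg\dd\mathcal H^{m-1}=\int g\dd\mu_1+\int g\dd\mu_2,\qquad\|\mu_1\|\le C\delta^{m+1},\qquad\|\mu_2\|\le\exp\exp(C\delta^{-\alpha}).
\]

Let $G$ be the fundamental solution of $\Delta$. The function $h:=y_m^+-G*(\mathcal H^{m-1}\llcorner Q)$ is harmonic in $B_2$. So $h_\delta:=h+G*\mu_2$ is harmonic in $B_1$ and satisfies (c). Choosing $g=G(y-\cdot)$ with $y\notin S_\delta$ shows that $y_m^+-h_\delta=G*\mu_1$ outside $S_\delta$. In $B_1$, at distance at least $\delta$ from $S_\delta$, the first two derivatives of $G*\mu_1$ are at most $C\delta^{-m}\|\mu_1\|$. This is (b).
\end{proof}

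\begin{proposition}\label{prop:fail}
Let $\A$ be $\R$-elliptic and $m\ge2$. Let $\Psi$ be a smooth submersion from a neighbourhood of $\ol\Omega$ into $B_1\subset\R^m$, whose last component $\Psi_m$ vanishes somewhere in $\Omega$ and is negative on $\ol{\dod}$. Let $T\colon\R^m\to\Rn$ be linear, with $Te_m\ne0$ and
\begin{equation}\label{eq:ker}
\A\big(T(\nabla h)\circ\Psi\big)=0\qquad\text{for every harmonic }h\text{ on }B_1.
\end{equation}
If $\limsup_{\ep\to0}\ep(\log\log(1/\eta_\ep))^{m-1}>0$, then the $\Gamma$-$\liminf$ inequality fails.
\end{proposition}

\begin{proof}
Let $\alpha:=1/(m-1)$. We work along a sequence $\ep\to0$ on which $\eta_\ep\le\exp(-\exp(c_1\ep^{-\alpha}))$, for some $c_1>0$. Put $\delta:=L\ep$, where $L$ is fixed so that $CL^{-\alpha}<c_1$, with $C$ from Lemma~\ref{le:Runge}. Choose $s>0$ with $\Psi_m<-2s$ on $\ol{\dod}$, and a smooth $\chi$ with $\chi=0$ on $(-\infty,-2s]$ and $\chi=1$ on $[-s,\infty)$. For $t>0$ set
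\[
u_\ep:=u_0+t\,\chi(\Psi_m)\,T(\nabla h_\delta)\circ\Psi,\qquad v_\ep:=\min\Big\{1,\Big(\frac{\dist(\Psi,S_\delta)}\delta-1\Big)^+\Big\}.
\]
For small $\ep$ we have $\{v_\ep<1\}\subset\{\Psi_m>-s\}$, and the boundary conditions hold.

Since $\Psi$ is a submersion, (a) gives $\Ln(\Omega\cap\{v_\ep<1\})\le C\delta$. So the last two terms of $D_\ep$ are at most $C(L+L^{1-q})$. On $\{v_\ep>0\}$, (b) gives $|\nabla(u_\ep-u_0)|\le Ct\delta$. On $\{v_\ep=0\}$ we have $\A u_\ep=\A u_0$ by \eqref{eq:ker}. There, by (c), the term weighted by $\eta_\ep$ is at most
\[
C\eta_\ep\Big(1+t^p\exp\big(p\exp(c_2\ep^{-\alpha})\big)\Big)\qquad\text{for some }c_2<c_1,
\]
which tends to $0$. Hence $\limsup_\ep D_\ep(u_\ep,v_\ep)\le C_*$, with $C_*$ independent of $t$.

By (a) and (b), $(u_\ep,v_\ep)$ converges in measure to $(u^t,1)$, where $u^t:=u_0+t\,Te_m\,\chi_{\{\Psi_m>0\}}$. The hypersurface $\Omega\cap\{\Psi_m=0\}$ is nonempty, so $\R$-ellipticity gives $D(u^t,1)\ge ct$. This exceeds $C_*$ for large $t$.
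\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:sharp}]
(i) Take $z_N$ as in \eqref{eq:slabs}, with $U=\Omega$. Then $D(u_0+z_N,1)$ is bounded, whereas $D(u_0+z,1)=+\infty$ at the limit $z$. So $D$ is not lower semicontinuous, and it is not a $\Gamma$-limit.

(ii) Take $w,\zeta\in\C^n\sm\{0\}$ with $w\oa\zeta=0$; we may assume $\operatorname{Re}w\ne0$. By Remark~\ref{rem:d}, the map $\pi x:=\zeta\cdot x$ sends $\Rn$ onto $\C$. Under either assumption on $\dod$, some boundary point of $\pi(\ol\Omega)$ does not belong to $\pi(\ol{\dod})$. Near it choose $z_1\in\pi(\Omega)$ and $z_2\notin\pi(\ol\Omega)$, so that the closed disc with diameter $[z_1,z_2]$ avoids $\pi(\ol{\dod})$.

Let $\Phi$ be a M\"obius map with pole $z_2$ that sends the open disc onto the upper half-plane. After multiplying $\Phi$ by a small positive constant, $\Psi:=\Phi\circ\pi$ is as in Proposition~\ref{prop:fail}, with $m=2$. Let $Ty:=\operatorname{Re}((y_2+iy_1)w)$. If $h$ is harmonic, then $F:=(\partial_2h+i\partial_1h)\circ\Phi$ is holomorphic, and
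\[
\A\big(T(\nabla h)\circ\Psi\big)=\A\operatorname{Re}\big(wF(\pi x)\big)=\operatorname{Re}\big(F'(\pi x)\,w\oa\zeta\big)=0.
\]
So Proposition~\ref{prop:fail} applies.

(iii) Write $x=(x',x'',x''')\in\R^d\times\R^d\times\R^{n-2d}$. Let $A$ be the orthogonal projection with kernel
\[
\Big\{\sum_{i,j=1}^dM_{ij}\,e_i\odot e_{d+j}\colon M\text{ symmetric with zero trace}\Big\}.
\]
The element associated with $M$ has rank $2\operatorname{rank}M$. This is at least $4$ for real $M\ne0$, so $\A$ is $\R$-elliptic. Over $\C$, the element has the form $w\odot\zeta$ exactly when $M=\beta\otimes\beta$ with $\beta\cdot\beta=0$. Its quadratic form is then $(\beta\cdot x')(\beta\cdot x'')$. Thus
\[
\mathcal V_\A=\{(\beta,0,0),\ (0,\beta,0)\colon\beta\in\C^d,\ \beta\cdot\beta=0\}.
\]
The real parts of these $\beta$ fill $\R^d$, so $d(\A)=d$.

Suppose that the diameter of $\dod$ is smaller than the width of $\Omega$ in the direction $e_d$. Then, for suitable $x_0\in\Omega$ and a small $\lambda\in\R\sm\{0\}$, the map $\Psi(x):=\lambda(x'-x_0')$ is as in Proposition~\ref{prop:fail}, with $m=d$. Let $Ty:=(0,y,0)$. For harmonic $h$, the symmetric gradient of $T(\nabla h)\circ\Psi$ is the element of $\ker A$ associated with $M=\lambda(\nabla^2h)\circ\Psi$. So \eqref{eq:ker} holds, and the $\Gamma$-$\liminf$ inequality fails whenever \eqref{H} does.
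\end{proof}

\end{document}
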